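\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cost}{\mathrm{cost}}
\renewcommand{\vec}[1]{\mathbf{#1}}

\title{Coverability in VASS by Branching:\\
A Short Proof of the Optimal Run Length Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
K\"unnemann, Mazowiecki, Sch\"utze, Sinclair-Banks, and W\k{e}grzycki
(2023) proved that shortest covering runs in a $d$-dimensional Vector
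Addition System with States (VASS) have length at most $n^{2^{\Oh(d)}}$,
where $n$ is the unary size of the instance. This sharpens Rackoff's bound
and matches Lipton's. Their proof is an induction on the dimension that
cuts a run in two according to a carefully chosen sequence of counter
thresholds.

We give a shorter proof that fixes no thresholds in advance, cuts no runs,
and needs no inductive hypothesis about systems of lower dimension. We
ignore all counters, and then branch on the value of one counter at a time.
The number of nodes created so far limits the number of branches at the
next level, so each counter roughly squares the number of nodes. The
resulting bound is $n^{(d+2)2^d}$.
\end{abstract}

\section{Introduction}

A Vector Addition System with States (VASS) is a finite automaton whose
transitions add integers to $d$ counters, none of which may become negative.
Such systems are equivalent to Petri nets and are widely used to model
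concurrent programs. Checking a safety property of such a program often
amounts to the \emph{coverability problem}: can the system get from its
initial configuration to a target state, with every counter at or above a
target value?

The complexity of this problem is governed by the length of the shortest
covering runs. In 1976, Lipton~\cite{Lipton76} built instances of unary
size $n$ in which this length is $n^{2^{\Omega(d)}}$. Two years later,
Rackoff~\cite{Rackoff78} proved a double-exponential upper bound, which in
the analysis of Rosier and Yen~\cite{RosierY86} reads
$n^{2^{\Oh(d\log d)}}$. The factor $\log d$ stood until 2023, when
K\"unnemann, Mazowiecki, Sch\"utze, Sinclair-Banks, and W\k{e}grzycki
removed it~\cite[Theorem~3.3]{KMSSW}. We give a simpler, self-contained
proof of their theorem, in the following explicit form.

\begin{description}
\item[Result:] Every positive instance of coverability has a covering run
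of length at most $n^{(d+2)2^d} = n^{2^{\Oh(d)}}$
(Theorem~\ref{thm:main}).
\end{description}

The space and time upper bounds of~\cite{KMSSW} follow at once
(Corollary~\ref{cor:algorithms}). The conditional lower bounds of that
paper are separate results, and we do not revisit them.

\paragraph{Organisation and Overview}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:bound} holds
the entire proof. Call the length of a shortest covering run from a
configuration its \emph{cost}. To find the cost of a configuration, ignore
all of its counters and take a shortest covering run. If this run also works
with the true counter values, the cost has been found. If not, some ignored
counter is small compared with the length of the run. Reveal that counter
and try again. Branching over all possible outcomes produces a search with
levels $0,\ldots,d$ (Definition~\ref{def:nodes}).

Let $N_k$ count the nodes of the search up to level $k$. Every finite cost
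that occurs with $k$ counters revealed is the cost of one of these nodes
(Claim~\ref{clm:represent}). Such costs have no gaps, because the cost drops
by one at each step of a shortest run. Hence they are all at most $N_k$
(Claim~\ref{clm:count}). A node at level $k$ therefore has at most $dnN_k$
children, which gives
\[
  N_{k+1} \le N_k + dnN_k^2 .
\]
Squaring $d$ times accounts for the exponent $2^d$.

\paragraph{Related Work}
The proof in~\cite{KMSSW} first removes the states by a construction of
Hopcroft and Pansiot~\cite{HopcroftP79}, and then argues by induction on
the dimension. It fixes a sequence of thresholds and calls a configuration
\emph{thin} if some permutation of its counters lies below them. A shortest
run is cut at its first configuration that is not thin. The prefix is
bounded by counting thin configurations. The suffix is bounded by sorting
the counters, projecting to a smaller system, and lifting back a run given
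by the inductive hypothesis. A final calculation confirms that the
thresholds were large enough. The insight that each counter should be
charged at its own scale comes from that paper. In our proof it is a
by-product of revealing counters one by one. Of the steps just listed we
keep the lifting of a short run (Observation~\ref{obs:replay}), which is
due to Rackoff~\cite{Rackoff78}.

The work closest to ours is that of Schmitz and
Sch\"utze~\cite{SchmitzS24}, who obtain the same bound for the number of
rounds of the backward coverability algorithm. As we do, they bound a length
by counting vectors with $\omega$ entries, grouped by their number of finite
entries. Their argument, which applies well beyond VASS, builds on the
framework of Lazi\'c and Schmitz~\cite{LazicS21}. It decomposes a
controlled, strongly monotone descending chain into order ideals, and proves
by induction that these ideals are thin for thresholds defined beforehand.
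We need neither ideal decompositions nor a thinness invariant, since the
branching at a node is defined by the actual cost of that node. Their
monotonicity condition corresponds here to the fact that an ignored counter
stays ignored along a run. More recently, Czerwi\'nski, Guttenberg,
Orlikowski, Sinclair-Banks, and Zheng~\cite{CGOSZ26} extended the bound from
the dimension to the geometric dimension.

Writing $\omega$ for an ignored counter goes back to Karp and
Miller~\cite{KarpM69}. Branching on the reason why a relaxed solution fails
is a familiar idea, both from bounded search
trees~\cite[Chapter~3]{Cygan15} and from counterexample-guided abstraction
refinement~\cite{Clarke00}.

\section{Preliminaries}
\label{sec:prelim}

Vectors are written in bold and compared entry by entry, and $\vec{v}[i]$ is
the $i$-th entry of $\vec{v}$. For $\vec{v}\in\Z^d$, let
$\norm{\vec{v}}=\max\{1,|\vec{v}[1]|,\ldots,|\vec{v}[d]|\}$. The symbol
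$\omega$ satisfies $\omega+z=\omega$ and $\omega>z$ for all $z\in\Z$.

A \emph{$d$-VASS} is a pair $\Vv=(Q,T)$, where $Q$ is a finite set of states
and $T\subseteq Q\times\Z^d\times Q$ is a finite set of transitions. A
\emph{partial configuration} $c=r(\vec{v})$ consists of a state $r\in Q$ and
a vector $\vec{v}\in(\N\cup\{\omega\})^d$. We write $c[i]$ for $\vec{v}[i]$.
The \emph{rank} of $c$ is the number of its entries other than $\omega$, and
a \emph{configuration} is a partial configuration of rank $d$.

There is a \emph{step} from $r(\vec{v})$ to $r'(\vec{v}+\vec{x})$ whenever
$(r,\vec{x},r')\in T$ and $\vec{v}+\vec{x}\ge\vec{0}$. A \emph{run} is a
non-empty finite sequence of partial configurations joined by steps, and its
\emph{length} is the number of terms in the sequence. Steps preserve the
rank. In particular, a run that starts at a configuration is a run in the
usual sense.

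An instance of \emph{coverability} consists of $\Vv$, an initial
configuration $p(\vec{s})$, and a target configuration $q(\vec{t})$. A run
is \emph{covering} if it ends at some $q(\vec{v})$ with
$\vec{v}\ge\vec{t}$, and the question is whether some covering run starts at
$p(\vec{s})$. As in~\cite{KMSSW}, the unary \emph{size} of the instance is
\[
  n = |Q| + \sum_{(r,\vec{x},r')\in T}\norm{\vec{x}}
      + \norm{\vec{s}} + \norm{\vec{t}} \;\ge\; 2 .
\]

\section{Bounding the Length of Covering Runs}
\label{sec:bound}

Fix an instance as above. Let $W$ be the largest of $\norm{\vec{t}}$ and the
norms $\norm{\vec{x}}$ for $(r,\vec{x},r')\in T$, so that $1\le W\le n$.

\begin{theorem}[cf.~{\cite[Theorem~3.3]{KMSSW}}]
\label{thm:main}
If there is a covering run from $p(\vec{s})$, then there is one of length at
most
\[
  \bigl((d+1)\cdot W\cdot|Q|\bigr)^{2^d}
  \;\le\; n^{(d+2)2^d} \;=\; n^{2^{\Oh(d)}} .
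\]
\end{theorem}

No counter exceeds $nL$ on a run of length at most $L$ from $p(\vec{s})$.
Taking $L=n^{(d+2)2^d}$, the theorem thus turns coverability into
reachability in a graph with at most $n(nL+1)^d=n^{2^{\Oh(d)}}$ vertices.
One can either search this graph or guess a path in it, one vertex at a
time.

\begin{corollary}[cf.~{\cite[Corollary~3.4]{KMSSW}}]
\label{cor:algorithms}
Deterministic time $n^{2^{\Oh(d)}}$ suffices to decide coverability, and so
does non-deterministic space $2^{\Oh(d)}\cdot\log n$.
\end{corollary}

We now prove Theorem~\ref{thm:main}. For a partial configuration $c$, let
$\cost(c)$ be the least length of a covering run from $c$, or $\infty$ if
there is none. We say that $a$ \emph{relaxes} $c$ if $a$ is obtained from
$c$ by overwriting zero or more entries with $\omega$. Rackoff's basic
observation is that relaxing can only help if it hides a small counter.

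\begin{observation}
\label{obs:replay}
Suppose that $c$ has finite cost and that $a$ relaxes $c$. Then
$\cost(a)\le\cost(c)$. If the inequality is strict, then some counter $i$
has $a[i]=\omega$ and $c[i]<W\cdot\cost(a)$.
\end{observation}
\begin{proof}
The transitions of a covering run from $c$ also give a covering run from
$a$, so $\cost(a)\le\cost(c)$. Now assume that $c[i]\ge W\cdot\cost(a)$
whenever $a[i]=\omega$. Take a shortest covering run from $a$ and apply its
$\cost(a)-1$ transitions to $c$. A counter with $a[i]\ne\omega$ takes the
same values as it does in the run from $a$. Any other counter loses at most
$W$ per step, so it never falls below $W\ge\vec{t}[i]$. We obtain a covering
run from $c$, and so $\cost(c)\le\cost(a)$.
\end{proof}

We branch over all the possibilities that this observation leaves open.

\begin{definition}[Nodes]
\label{def:nodes}
Let $a$ be a partial configuration of finite cost. A \emph{child} of $a$ is
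a partial configuration of finite cost obtained from $a$ by replacing one
$\omega$ with a natural number less than $W\cdot\cost(a)$. The \emph{nodes}
of rank $0$ are the partial configurations $r(\omega,\ldots,\omega)$ of
finite cost. The nodes of rank $k+1$ are the children of the nodes of rank
$k$. We write $N_k$ for the number of nodes of rank at most $k$.
\end{definition}

\begin{claim}
\label{clm:represent}
If a partial configuration $c$ has rank $k$ and finite cost, then some node
of rank at most $k$ has the same cost as $c$.
\end{claim}
\begin{proof}
By Observation~\ref{obs:replay}, everything that relaxes $c$ has finite
cost. In particular, a node of rank $0$ relaxes $c$. Among the nodes that
relax $c$, choose $a$ of greatest rank; this rank is at most $k$. If
$\cost(a)\ne\cost(c)$, then the observation provides a counter $i$ with
$a[i]=\omega$ and $c[i]<W\cdot\cost(a)$. Replacing $a[i]$ with $c[i]$ gives
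a child of $a$ that still relaxes $c$, contrary to the choice of $a$.
\end{proof}

\begin{claim}
\label{clm:count}
If a partial configuration $c$ has rank $k$ and finite cost, then
$\cost(c)\le N_k$.
\end{claim}
\begin{proof}
Let $m=\cost(c)$. Every suffix of a shortest covering run is again a
shortest covering run, so the terms of such a run from $c$ have costs
$m,m-1,\ldots,1$. They all have rank $k$. By Claim~\ref{clm:represent}, each
of these $m$ different numbers is the cost of a node of rank at most $k$.
Hence $m\le N_k$.
\end{proof}

It remains to count the nodes.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Claim~\ref{clm:count}, a node of rank $k$ has cost at most $N_k$, and so
it has at most $dWN_k$ children. With $B=(d+1)W$, this gives
\[
  N_{k+1} \;\le\; N_k + dWN_k^2 \;\le\; BN_k^2,
  \qquad\text{that is,}\qquad
  BN_{k+1}\le(BN_k)^2 .
\]
Moreover, $N_0\le|Q|$. The initial configuration has rank $d$ and finite
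cost, so Claim~\ref{clm:count} yields
\[
  \cost(p(\vec{s})) \;\le\; N_d \;\le\; BN_d
  \;\le\; \bigl(B\cdot|Q|\bigr)^{2^d} .
\]
Finally, $B\cdot|Q|\le 2^d\cdot n^2\le n^{d+2}$.
\end{proof}

\section{Conclusion}

\paragraph{Summary}
We have derived the $n^{2^{\Oh(d)}}$ bound of K\"unnemann et
al.~\cite{KMSSW} from two facts. Ignoring counters shortens a covering run
only if one of them is small, and the costs along a shortest run are
consecutive integers. The first fact bounds the number of children of a node
in terms of its cost. The second bounds its cost by the number of nodes
created so far. Together they show that one more counter means one more
squaring. The explicit bound $((d+1)W|Q|)^{2^d}$ depends neither on the
initial configuration nor on the number of transitions.

\paragraph{Open Problems}
It is asked in~\cite{KMSSW} whether the factor $\log d$ can also be removed
for the boundedness problem. That factor is still present in the bounds
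of~\cite{CGOSZ26}, and our proof does not remove it. A witness of
unboundedness ends with a cycle whose effect must be non-negative even on
the very large counters, so these counters cannot simply be ignored. It
would be interesting to find a substitute for Observation~\ref{obs:replay}
in that setting.

\end{document}
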